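\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Counting without Halfspaces and\\ Topological Tverberg Theorems with Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Tverberg partition has tolerance $t$ if it survives the deletion of any $t$ points. Sober\'on asked how many vertices a simplex must have so that every continuous map from it to $\R^d$ admits such a partition into $r$ parts. The only known upper bound, of order $rdt$, came from taking $t+1$ disjoint Tverberg partitions.

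We answer this question asymptotically. For fixed $d,r\ge2$, the number lies between $rt+\Omega(t^{1/2-1/(2d)})$ and $rt+O(t^{1/2-1/(2d)}\log^{3/2}t)$. Thus, up to a logarithmic factor in the second term, continuous maps behave like point sets, even when $r$ is not a prime power. We also determine the asymptotically optimal tolerance of rainbow partitions for continuous maps, for all $d$ and $r$, and give a bound that is polynomial in all the parameters. The proofs follow the method of Keller and Smorodinsky of counting rainbow partitions against certificates of non-intersection. Their certificates are halfspaces, which a continuous map does not provide. We construct a substitute from Brouwer's fixed point theorem and the local lemma.
\end{abstract}

\section{Introduction}

Tverberg's theorem has two well-studied extensions. In one, convex hulls are replaced by images of the faces of a simplex under a continuous map. In the other, the parts are required to keep intersecting after some points are deleted. The strong results on the second extension rely on separating halfspaces and on their bounded VC-dimension, and so they do not apply to the first. This leaves a natural question: how many deletions can a topological Tverberg partition withstand?

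In this paper we show that, asymptotically, it can withstand as many as a partition of a point set. The main step is to find, for an arbitrary continuous map, a small family of combinatorial objects that plays the role of the separating halfspaces.

Let $V$ be a finite set, let $\Delta_V$ be the simplex with vertex set $V$, and let $f:\Delta_V\to\R^d$ be continuous. For $A\subseteq V$, we write $f[A]$ for the image of the face spanned by $A$, with $f[\emptyset]=\emptyset$. A tuple $(A_1,\ldots,A_r)$ of subsets of $V$ is \emph{separated} if $f[A_1]\cap\cdots\cap f[A_r]=\emptyset$. A set $C\subseteq V$ \emph{destroys} a partition $V=P_1\dot\cup\cdots\dot\cup P_r$ if $(P_1\setminus C,\ldots,P_r\setminus C)$ is separated. The partition is \emph{$t$-tolerant} if no set of at most $t$ vertices destroys it.

Let $N^*(t,d,r)$ be the least $n$ such that every continuous $f:\Delta_V\to\R^d$ with $|V|=n$ has a $t$-tolerant partition into $r$ parts. Every larger $n$ has the same property, as extra vertices can be put in any part. Let $N(t,d,r)$ be the corresponding number for affine maps, that is, for point sets. Each part needs more than $t$ vertices, so
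\[
r(t+1)\le N(t,d,r)\le N^*(t,d,r).
\]

\subsection{Background}

\paragraph{Tverberg's theorem for continuous maps.}
Tverberg~\cite{Tve66} proved that $N(0,d,r)=(r-1)(d+1)+1$. The same value holds for continuous maps when $r$ is a prime~\cite{BSS81} or a prime power~\cite{Oza87,Vol96}. For every other $r$ it fails in high dimensions; see~\cite{BFZ19}, which builds on work of Mabillard and Wagner.

\paragraph{Tolerance for point sets.}
The study of tolerance began with Larman's bound $N(1,d,2)\le 2d+3$~\cite{Lar72}. Sober\'on and Strausz~\cite{SS12} generalized it to
\begin{equation}\label{eq:SS}
N(t,d,r)\le (t+1)(r-1)(d+1)+1.
\end{equation}
Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado~\cite{GRR17} discovered that $N(t,d,r)=rt+o(t)$ for fixed $d$ and $r$. Sober\'on~\cite{Sob18} reduced the error term to $\tilde O(r^2\sqrt{td}+r^3d)$ by using random partitions. Recently, its order in $t$ was determined through the discrepancy of halfspaces.

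\begin{theorem}[Lopez--Sober\'on~\cite{LS26}]\label{thm:LS}
For fixed $d,r\ge2$, one has $N(t,d,r)=rt+\Theta\bigl(t^{1/2-1/(2d)}\bigr)$.
\end{theorem}

For two parts and $t\ge2$, Garc\'ia-Col\'in~\cite{GC07} proved that $N(t,d,2)\ge 2d+t+1$; see also~\cite{GRR17}.

There is also a colorful problem. Here $V$ is divided into $\ell$ \emph{color classes} of size $r$, a partition is \emph{rainbow} if each part has exactly one vertex of each class, and whole classes are deleted. For point sets, Sober\'on~\cite{Sob18} found rainbow partitions that survive the deletion of $(1-\sum_{j=0}^r(-1)^j/j!)\ell-o(\ell)$ classes. Sarkar and Sober\'on~\cite{SS22} showed that this is asymptotically optimal for $r\le d+1$, and improved it for $r>d+1$.

\paragraph{Tolerance for continuous maps.}
The problem of finding $N^*(t,d,r)$ was posed by Sober\'on~\cite[Section~6]{Sob18}.\footnote{The parameter in~\cite{Sob18} is the dimension of the simplex, and so it is smaller than ours by one.} It is listed as open in the survey of B\'ar\'any and Sober\'on~\cite[Section~4.4]{BS18}, and it is raised again in~\cite{Sob26}. To our knowledge, the only upper bound so far is $N^*(t,d,r)\le(t+1)N^*(0,d,r)$, which holds because $t$ deletions leave one of $t+1$ disjoint Tverberg partitions intact. For a prime power $r$, the coefficient of $t$ in this bound is $(r-1)(d+1)+1$, while in the lower bound it is $r$. As noted in~\cite{Sob18}, even~\eqref{eq:SS} was not known for continuous maps.

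\paragraph{Counting rainbow partitions.}
Our starting point is an argument of Keller and Smorodinsky~\cite{KS26}, who extended the shattering method of Alon and Smorodinsky~\cite{AS26} to colored sets in separable convexity spaces. It has three ingredients. First, a rainbow partition whose hulls do not meet has a certificate consisting of halfspaces with empty intersection, and by Helly's theorem only boundedly many parts take part in it. Second, the Sauer--Shelah lemma shows that there are few certificates. Third, a certificate bars every point from at least one part, so a bound on a permanent shows that it fits only a small fraction of the rainbow partitions.

The third ingredient makes no use of geometry. We keep it, and prove versions of the first two for continuous maps.

\subsection{Our results}

\textbf{Vetoes.} The following definition retains the one feature of a certificate that the count needs.

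\begin{definition}
A \emph{veto} is a function $g:V\to[r]$. A tuple $(A_1,\ldots,A_r)$ \emph{obeys} $g$ if $g(v)\ne i$ whenever $v\in A_i$.
\end{definition}

\begin{theorem}[Few vetoes suffice]\label{thm:vetoes}
For all $d\ge1$ and $r\ge2$ there is a constant $K$ with the following property. For every continuous $f:\Delta_V\to\R^d$ with $|V|=n\ge2$, there is a family $\G$ of at most $\exp(K\ln^2n)$ vetoes, each taking at most $d+1$ values, such that every separated $r$-tuple obeys some member of $\G$.
\end{theorem}

The converse is not claimed: a tuple that obeys a member of $\G$ need not be separated. In this sense Theorem~\ref{thm:vetoes} is a container theorem, in the tradition of~\cite{KW82,BMS15,ST15}. Related statements are the containers for halfspaces of~\cite{BKMS21} and the quasi-polynomial disambiguation of partial concept classes of~\cite{AHHM21}.

\paragraph{The topological Tverberg theorem with tolerance.}
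Our main result determines the leading term of $N^*(t,d,r)$ and the exponent of the second term.

\begin{theorem}[Topological Tverberg theorem with tolerance]\label{thm:main}
For all $d,r\ge2$ there are constants $c,K>0$ such that for all sufficiently large $t$,
\[
rt+c\,t^{\frac12-\frac1{2d}}\;\le\; N^*(t,d,r)\;\le\; rt+K\,t^{\frac12-\frac1{2d}}(\ln t)^{3/2}.
\]
\end{theorem}

The lower bound is inherited from Theorem~\ref{thm:LS}, and our contribution is the upper bound. It holds for every $r$, and the only topological fact in its proof is Brouwer's theorem. For $d=1$ there is nothing new to prove: $f[A]$ contains the convex hull of $f(A)$, and so $N^*(t,1,r)=N(t,1,r)$.

\paragraph{A colorful theorem.}
Put $k=\min\{r,d+1\}$. For nonnegative integers $n_1,\ldots,n_k$ with sum $r$, let
\begin{equation}\label{eq:rho}
\rho(n_1,\ldots,n_k)=\sum_{J\subseteq[k]}(-1)^{|J|}\,\frac{(r-|J|)!}{r!}\prod_{j\in J}n_j ,
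\end{equation}
and let $\rho_{d,r}$ be its value when the $n_j$ differ by at most one. Thus $\rho_{d,r}=\sum_{j=0}^r(-1)^j/j!$ for $r\le d+1$, and $\rho_{d,r}\to(1-\frac1{d+1})^{d+1}$ as $r\to\infty$.

\begin{theorem}[Colorful topological Tverberg theorem with tolerance]\label{thm:colorful}
For all $d\ge1$ and $r\ge2$ there is a constant $K$ such that the following holds whenever $V$ is divided into $\ell\ge2$ color classes of size $r$.
\begin{enumerate}
\item[(a)] Every continuous $f:\Delta_V\to\R^d$ has a rainbow partition that is not destroyed by any union of at most $(1-\rho_{d,r})\ell-K\sqrt{\ell}\ln\ell$ classes.
\item[(b)] There is an affine $f:\Delta_V\to\R^d$ for which every rainbow partition is destroyed by a union of at most $(1-\rho_{d,r})\ell$ classes.
\end{enumerate}
\end{theorem}

For affine maps this is close to~\cite{Sob18,SS22}. The new content is that continuous maps have the same optimal constant.

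\paragraph{Polynomial dependence on the parameters.}
The constants above grow quickly with $d$. A shorter counting argument, based on the topological Tverberg theorem, gives an explicit bound.

\begin{theorem}[An explicit bound]\label{thm:explicit}
Let $t,d\ge1$ and $r\ge2$. Let $q$ be the least prime power with $q\ge r$, and put $T=(q-1)(d+1)+1$, $a=\max\{t,T\}$ and $b=\min\{t,T\}$. Then
\[
N^*(t,d,r)\le\Bigl\lceil r\Bigl(a+11\sqrt{ab\ln(ea/b)}\Bigr)\Bigr\rceil .
\]
\end{theorem}

\begin{corollary}\label{cor:SS}
There is an absolute constant $K$ such that the Sober\'on--Strausz bound~\eqref{eq:SS} holds for $N^*(t,d,r)$ whenever $d,r\ge2$ and $t\ge Kr$. Moreover, $N^*(t,d,2)=(2+o(1))d$ when $d\to\infty$ and $2\le t=o(d)$.
\end{corollary}

We do not determine $N^*(t,d,r)$ exactly. It remains open whether the logarithm in Theorem~\ref{thm:main} is needed, and whether~\eqref{eq:SS} holds for continuous maps when $t$ is small and $r$ is a prime power.

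The results in Sections~\ref{sec:vetoes}--\ref{sec:main} depend on each other as follows.
\[
\begin{tikzcd}[column sep=1.2em,row sep=1.2em]
\text{Robust colorful Helly lemma}\arrow[d,Rightarrow]\arrow[r,Rightarrow]
& \text{Shatter bound for vetoes}\arrow[d,Rightarrow]\\
\text{Few vetoes suffice}\arrow[d,Rightarrow]\arrow[dr,Rightarrow]
& \text{Color classes with few crossings}\arrow[d,Rightarrow]\\
\text{Colorful theorem with tolerance}
& \text{Tverberg theorem with tolerance}
\end{tikzcd}
\]

\paragraph{Organization of the paper.}
Section~\ref{sec:vetoes} constructs the vetoes, and Section~\ref{sec:colorful} uses them to prove the colorful theorem. Section~\ref{sec:shatter} proves a Sauer--Shelah type bound for vetoes and uses it to select color classes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}. Section~\ref{sec:remark} records a consequence for abstract convexity spaces.

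\section{Vetoes for continuous maps}\label{sec:vetoes}

In Sections~\ref{sec:vetoes}--\ref{sec:main} we fix $d$, $r$ and a continuous map $f:\Delta_V\to\R^d$ with $|V|=n\ge2$. All implicit constants depend only on $d$ and $r$.

\subsection{A robust colorful Helly lemma}

We index the coordinates of a vector $I\in[r]^{d+1}$ by $0,\ldots,d$, and write $I(c)$ for the $c$-th coordinate. Put
\[
\eta=\frac1{e\,(d+1)\,((d+1)!)^2}.
\]

\begin{lemma}\label{lem:helly}
Suppose that a probability measure $\mu_I$ on $V$ is given for every $I\in[r]^{d+1}$. Then there are $c\in\{0,\ldots,d\}$ and $x\in\R^d$ with the following property. For every $i\in[r]$ there are $I_0,\ldots,I_d\in[r]^{d+1}$ with $I_0(c)=\cdots=I_d(c)=i$ such that independent random vertices $v_j\sim\mu_{I_j}$ satisfy
\[
\Pr\bigl[x\in f[\{v_0,\ldots,v_d\}]\bigr]\ge\eta .
\]
\end{lemma}

When all the measures coincide, this is Gromov's overlap theorem~\cite{Gro10} with a weaker constant. The lemma also has the form of the colorful Helly theorem, and it is related to Karasev's topological central point theorem~\cite{Kar12b}. As in~\cite{Gro10,Kar12a}, the proof works with a fine triangulation of the target. We use the symmetric local lemma~\cite{AS16}: suppose that each of finitely many events has probability at most $p$, is determined by some of a set of independent variables, and shares a variable with at most $D$ of the events, itself included. If $epD\le1$, then with positive probability none of the events occurs.

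\begin{proof}
Suppose that the conclusion fails. Then for every $c$ and $x$ there is an index $i_c(x)\in[r]$ for which all the probabilities in question are smaller than $\eta$. Let $U_x$ be the complement of the union of those sets $f[A]$ that do not contain $x$. These sets are compact and finitely many, so $U_x$ is an open neighborhood of $x$.

Let $Q$ be a cube containing $f(\Delta_V)$. We triangulate $Q$ by a scaled copy of the standard triangulation of $\R^d$, whose $d$-simplices have the vertices
\[
z,\quad z+e_{\pi(1)},\quad\ldots,\quad z+e_{\pi(1)}+\cdots+e_{\pi(d)}\qquad(z\in\mathbb Z^d,\ \pi\in S_d).
\]
Each vertex lies in at most $(d+1)!$ of the $d$-simplices. Give each vertex $u$ the color $c(u)\in\{0,\ldots,d\}$ equal to the sum of its integer coordinates modulo $d+1$. The vertices of any simplex then have distinct colors. By the Lebesgue number lemma, we can take the triangulation so fine that for each vertex $u$, all simplices containing $u$ lie in a single set $U_{x(u)}$.

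For a simplex $\sigma$ of any dimension, define $I_\sigma\in[r]^{d+1}$ by setting $I_\sigma(c(u))=i_{c(u)}(x(u))$ for each vertex $u$ of $\sigma$, and setting the other coordinates to $1$. Choose $h(\sigma)\in V$ according to $\mu_{I_\sigma}$, independently for all $\sigma$. Call a flag $\{u\}=\sigma_0\subset\sigma_1\subset\cdots\subset\sigma_d$ \emph{bad} if
\[
x(u)\in f[\{h(\sigma_0),\ldots,h(\sigma_d)\}].
\]
All the vectors $I_{\sigma_j}$ have the entry $i_{c(u)}(x(u))$ in coordinate $c(u)$. Hence a flag is bad with probability less than $\eta$. A simplex belongs to at most $((d+1)!)^2$ flags, so a flag shares a simplex with at most $(d+1)((d+1)!)^2$ flags. By the local lemma, we can choose $h$ so that no flag is bad.

Let $H:Q\to\Delta_V$ send the barycenter of each $\sigma$ to $h(\sigma)$ and be affine on each simplex of the barycentric subdivision. A point $y\in Q$ lies in the simplex spanned by the barycenters of some flag $\{u\}=\sigma_0\subset\cdots\subset\sigma_d$. Then $y\in U_{x(u)}$, and $f(H(y))\in f[A]$ for $A=\{h(\sigma_0),\ldots,h(\sigma_d)\}$. The flag is not bad, so $f[A]$ is disjoint from $U_{x(u)}$. Hence $f(H(y))\ne y$. Thus $f\circ H:Q\to Q$ has no fixed point, contrary to Brouwer's theorem.
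\end{proof}

\subsection{The family of vetoes}

\noindent\textbf{Theorem~\ref{thm:vetoes} -- restatement} (Few vetoes suffice).
There is a family $\G$ of $\exp(O(\ln^2n))$ vetoes, each taking at most $d+1$ values, such that every separated $r$-tuple obeys a member of $\G$.

\begin{proof}
Let $(A_1,\ldots,A_r)$ be separated. We run a process whose \emph{state} is a tuple $(W_1,\ldots,W_r)$ with $A_i\subseteq W_i\subseteq V$. Initially $W_i=V$ for all $i$. For $I\in[r]^{d+1}$, put $W_I=W_{I(0)}\cap\cdots\cap W_{I(d)}$. The process stops as soon as some $W_I$ is empty.

If it has not stopped, apply Lemma~\ref{lem:helly} with $\mu_I$ uniform on $W_I$. This gives a point $x$ and, for each $i$, vectors $I_0,\ldots,I_d$ that all have $i$ as an entry. We fix these choices as a function of the state alone. Since the tuple is separated, there is an $i$ with $x\notin f[A_i]$. Take this $i$ and its vectors $I_0,\ldots,I_d$. For $0\le j\le d+1$ and $a_0,\ldots,a_{j-1}\in V$, let
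\[
p(a_0,\ldots,a_{j-1})=\Pr\bigl[x\in f[\{a_0,\ldots,a_{j-1},v_j,\ldots,v_d\}]\bigr],
\]
where the $v_l\sim\mu_{I_l}$ are independent. Put $\gamma=\eta/(d+2)$.

Choose a longest sequence $a_0,\ldots,a_{j-1}$ of elements of $A_i$, with $j\le d+1$, such that $p(a_0,\ldots,a_{j-1})\ge\eta-j\gamma$. The empty sequence satisfies this inequality. Also $j\le d$, since for $j=d+1$ the inequality would imply $x\in f[A_i]$. Let
\[
B=\{v\in W_{I_j}:p(a_0,\ldots,a_{j-1},v)\ge\eta-(j+1)\gamma\}.
\]
By maximality, $B\cap A_i=\emptyset$. Averaging over $v\in W_{I_j}$ gives $\eta-j\gamma\le\mu_{I_j}(B)+\eta-(j+1)\gamma$, and so $|B|\ge\gamma|W_{I_j}|$. We replace $W_i$ by $W_i\setminus B$, which completes one round.

Since $i$ is an entry of $I_j$, the round multiplies $|W_{I_j}|$ by at most $1-\gamma$. This can happen at most $\gamma^{-1}\ln n+1$ times for any one vector, so there are at most $r^{d+1}(\gamma^{-1}\ln n+1)$ rounds. The new state is determined by the old state, by $i$ and by $a_0,\ldots,a_{j-1}$. Hence each round has at most $r(n+1)^d$ possible outcomes, and all the separated tuples together lead to $\exp(O(\ln^2n))$ final states.

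For each final state, fix $I$ with $W_I=\emptyset$, and let $g(v)$ be the least entry $i$ of $I$ with $v\notin W_i$. This veto takes at most $d+1$ values, and it is obeyed by every tuple that leads to that state.
\end{proof}

From now on $\G$ is this family, and $\Lambda=\ln(4|\G|)=O(\ln^2n)$. For a partition $V=P_1\dot\cup\cdots\dot\cup P_r$, we call $v$ a \emph{hit} of $g$ if $v\in P_{g(v)}$. Theorem~\ref{thm:vetoes} will be used in the following form:
\begin{equation}\label{eq:hits}
\text{a set that destroys a partition contains all the hits of some }g\in\G.
\end{equation}

\section{From vetoes to a colorful theorem with tolerance}\label{sec:colorful}

Split an $r$-element set into sets $H_1,\ldots,H_k$ of sizes $n_1,\ldots,n_k$, and let $y_1,\ldots,y_k$ be a uniformly random sequence of distinct elements of it. By inclusion--exclusion, \eqref{eq:rho} is the probability that $y_j\notin H_j$ for all $j$. Up to a factor $r!$, it is a permanent of the kind bounded in~\cite{KS26} by the Bregman--Minc inequality. Here we need its exact maximum.

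\begin{lemma}\label{lem:permanent}
For all nonnegative integers $n_1,\ldots,n_k$ with sum $r$, one has $\rho(n_1,\ldots,n_k)\le\rho_{d,r}$.
\end{lemma}

\begin{proof}
The function $\rho$ is symmetric, so it suffices to show that if $n_1\ge n_2+2$, then moving one unit from $n_1$ to $n_2$ does not decrease it. With $n_3,\ldots,n_k$ fixed, $\rho$ has the form $\beta_0+\beta_1(n_1+n_2)+\beta_2n_1n_2$, where
\[
r(r-1)\beta_2=\sum_{J\subseteq\{3,\ldots,k\}}(-1)^{|J|}\,\frac{(r-2-|J|)!}{(r-2)!}\prod_{j\in J}n_j .
\]
As $n_3+\cdots+n_k\le r-2$, the right side is the probability that $y_j\notin H_j$ for all $j\ge3$, when $y_3,\ldots,y_k$ are distinct random elements of an $(r-2)$-element set containing $H_3,\ldots,H_k$. So $\beta_2\ge0$. The move preserves $n_1+n_2$ and increases $n_1n_2$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:colorful} -- restatement} (Colorful theorem with tolerance).
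With $\ell\ge2$ color classes of size $r$, every continuous map has a rainbow partition that survives the deletion of any $(1-\rho_{d,r})\ell-O(\sqrt\ell\ln\ell)$ classes. For some affine map, every rainbow partition is destroyed by at most $(1-\rho_{d,r})\ell$ classes.

\begin{proof}
Choose a rainbow partition uniformly at random. Fix $g\in\G$, and distinct indices $i_1,\ldots,i_k$ that include all its values. Within one color class, let $H_j$ consist of the vertices with $g(v)=i_j$, and let $y_j$ be the vertex placed in $P_{i_j}$. The class contains no hit of $g$ exactly when $y_j\notin H_j$ for all $j$. By Lemma~\ref{lem:permanent}, it contains a hit with probability at least $1-\rho_{d,r}$.

These events are independent for different classes. By Hoeffding's inequality, the probability that at most $(1-\rho_{d,r})\ell-\sqrt{\ell\Lambda}$ classes contain a hit of $g$ is at most $e^{-2\Lambda}<1/|\G|$. So there is a rainbow partition for which this happens for no $g\in\G$. Since $n=r\ell$, we have $\Lambda=O(\ln^2\ell)$, and part (a) follows from~\eqref{eq:hits}.

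For part (b), let $u_1,\ldots,u_k\in\R^d$ be affinely independent, and let $n_1,\ldots,n_k$ have sum $r$ and differ by at most one. In each class, map $n_j$ of the vertices to $u_j$, and extend affinely. Given a rainbow partition, choose distinct indices $i_1,\ldots,i_k$ uniformly at random. Delete a class if, for some $j$, its vertex in $P_{i_j}$ is mapped to $u_j$. Each class is deleted with probability $1-\rho_{d,r}$, so some choice deletes at most $(1-\rho_{d,r})\ell$ classes. Afterwards, the image of the part $P_{i_j}$ lies in the facet of $\operatorname{conv}\{u_1,\ldots,u_k\}$ opposite to $u_j$. These $k$ facets have no common point.
\end{proof}

\section{A shatter bound for vetoes}\label{sec:shatter}

The count in Section~\ref{sec:colorful} has an error of about $\sqrt n$. To do better in the uncolored problem, we shall choose the color classes ourselves, so that every veto is constant on most of them. This requires that few vetoes cut $V$ into few cells, as hyperplanes do in $\R^d$. We prove this outside a set of exceptional vertices, and Section~\ref{sec:main} shows that the exceptions cause no harm.

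\begin{definition}
A \emph{witness} against a veto $g$ is a tuple $(F_1,\ldots,F_r)$ of pairwise disjoint sets, each of size at most $d+1$, that obeys $g$ and is not separated. Its \emph{vertices} are the elements of $F_1\cup\cdots\cup F_r$.
\end{definition}

A witness has at most $w=r(d+1)$ vertices. For each $g\in\G$, fix a maximal family $\mathcal M_g$ of vertex-disjoint witnesses against $g$. Let $\nu(g)=|\mathcal M_g|$, and let $X_g$ be the set of all their vertices. Then $|X_g|\le w\nu(g)$, and $V\setminus X_g$ contains no witness against $g$.

\subsection{A Sauer--Shelah lemma with multiplicities}

Let $Y\subseteq[r]^m$. For $L\subseteq[m]$ with $|L|=d+1$ and $I\in[r]^L$, define the \emph{box}
\[
Y(L,I)=\{y\in Y:y_l\ne I(l)\text{ for all }l\in L\}.
\]
The next lemma adapts to larger alphabets a linear algebra argument of Anstee, Fleming, F\"uredi and Sali~\cite{AFFS05}.

\begin{lemma}\label{lem:sauer}
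Let $m,\tau\ge1$. Suppose that for every such $L$, either some box $Y(L,I)$ is empty, or there are $I\ne I'$ with $|Y(L,I)|<\tau$ and $|Y(L,I')|<\tau$. Then $|Y|\le(2\tau+1)(d+1)(rm)^d$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the span of the real functions on $[r]^m$ that depend on at most $d$ coordinates. Then $\dim\mathcal L\le\sum_{j\le d}\binom mj r^j\le(d+1)(rm)^d$.

Consider a set $L$ with no empty box, and its vectors $I\ne I'$. For $l\in L$, let $\varphi_l(u)$ be $1$ if $u\ne I(l)$ and $0$ otherwise. Put
\[
\Phi_L(y)=\prod_{l\in L}\varphi_l(y_l)-\prod_{l\in L}\bigl(\varphi_l(y_l)-\varphi_l(I'(l))\bigr).
\]
Expanding the second product shows that $\Phi_L\in\mathcal L$. On $Y$, the first product is the indicator of $Y(L,I)$, and the second vanishes outside $Y(L,I')$. The second also vanishes on $Y(L,I)$, because there its factor is $1-1$ for any $l$ with $I(l)\ne I'(l)$. Thus $\Phi_L=1$ on $Y(L,I)$, and $\Phi_L=0$ at the elements of $Y$ outside both boxes.

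Go through these sets $L$ one at a time. If $Y(L,I)$ contains an element $y$ that has not been removed yet, record the pair $(\Phi_L,y)$ and remove all elements of both boxes. Each recorded function equals $1$ at its own element and $0$ at all elements recorded later. So the recorded functions are linearly independent, and at most $2\tau\dim\mathcal L$ elements are removed.

For the set $Y'$ that remains, every $L$ has an empty box $Y'(L,I)$. Hence, for arbitrary functions $\psi_l:[r]\to\R$, the product $\prod_{l\in L}(\psi_l(y_l)-\psi_l(I(l)))$ vanishes on $Y'$. Therefore, on $Y'$, any product of functions of $d+1$ distinct single coordinates is a linear combination of shorter products. By induction on the number of factors, every function on $Y'$ is the restriction of a member of $\mathcal L$. So $|Y'|\le\dim\mathcal L$.
\end{proof}

\begin{lemma}[Shatter bound]\label{lem:shatter}
There is a constant $K_1=K_1(d,r)$ with the following property. If $m\ge1$ and $U\subseteq V$ contains no witness against any of the vetoes $g_1,\ldots,g_m$, then the vector $(g_1(v),\ldots,g_m(v))$ takes at most $K_1m^d$ values as $v$ ranges over $U$.
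\end{lemma}

\begin{proof}
Fix an integer $\tau>(d+1)w/\eta$. Take $d+1$ distinct indices $l_0,\ldots,l_d\in[m]$, and for $I\in[r]^{d+1}$ put
\[
U_I=\{v\in U:g_{l_c}(v)\ne I(c)\text{ for }c=0,\ldots,d\}.
\]
By Lemma~\ref{lem:sauer}, applied to the set of values of the vector, it suffices to show that either some $U_I$ is empty or at least two of them have fewer than $\tau$ elements. Suppose otherwise. Then all the sets $U_I$ are nonempty, and there is an $I^*$ such that $|U_I|\ge\tau$ for all $I\ne I^*$.

Apply Lemma~\ref{lem:helly} with $\mu_I$ uniform on $U_I$, and let $c$ and $x$ be as given there. For each $i\in[r]$ we obtain a random set $\{v_0,\ldots,v_d\}\subseteq U$ on which $g_{l_c}$ avoids the value $i$, and whose face covers $x$ with probability at least $\eta$. We choose one outcome $F_i$ with $x\in f[F_i]$ for each $i$ in turn, starting with $i=I^*(c)$. For every later $i$, each $v_j$ is uniform on a set $U_I$ with $I(c)=i\ne I^*(c)$, and this set has at least $\tau$ elements. The random set therefore meets the at most $w$ vertices already used with probability at most $(d+1)w/\tau<\eta$. So $F_i$ can be chosen disjoint from the earlier sets. Then $(F_1,\ldots,F_r)$ is a witness against $g_{l_c}$ inside $U$, a contradiction.
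\end{proof}

\subsection{Color classes with few crossings}

A veto \emph{crosses} a set if it is not constant on it. The next lemma is a variant of the matchings with low crossing number of Chazelle and Welzl~\cite{CW89}, whose use in discrepancy theory is due to Matou\v sek, Welzl and Wernisch~\cite{MWW93}. The difference is that each veto has its own exceptional set.

\begin{lemma}\label{lem:classes}
Let $d\ge2$. Every set $V'\subseteq V$ can be divided into classes of size $r$ and a remainder of size $O(1)$, so that each $g\in\G$ crosses $O(n^{1-1/d}\ln n+\nu(g)\ln^2n)$ classes.
\end{lemma}

\begin{proof}
Fix $0<\theta\le1/8$ with $K_1(4\theta)^d\le1/(2r)$, and put $A=\theta^{-1}\ln(2n^r)$. Let $R\subseteq V$ have size $s\ge2rK_1$, and put
\[
\sigma_g(s)=s^{-1/d}+|X_g|/s .
\]
We claim that there is a probability distribution on the $r$-element subsets of $R$ under which each $g\in\G$ crosses the chosen set with probability at most $A\sigma_g(s)$. By the minimax theorem, it is enough to prove the following: for any weights $y_g\ge0$ with $\sum_gy_g\sigma_g(s)=1$, some $r$-element subset of $R$ is crossed by vetoes of total weight at most $A$.

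Sample each $g$ independently with probability $\min\{1,\theta y_g\}$. The expected number of sampled vetoes is at most $\theta s^{1/d}$, and the expected size of the union of their sets $X_g$ is at most $\theta s$. By Markov's inequality, with probability at least $1/2$ there are at most $4\theta s^{1/d}$ sampled vetoes and the union has at most $s/2$ elements. In that event, let $U$ be the set of vertices of $R$ outside the union. Then $|U|\ge s/2$, and by Lemma~\ref{lem:shatter} the sampled vetoes divide $U$ into at most $K_1\max\{1,(4\theta)^ds\}\le s/(2r)$ cells. So some $r$-element subset of $R$ is crossed by no sampled veto.

On the other hand, a set whose crossing vetoes have total weight more than $A$ is crossed by no sampled veto with probability less than $e^{-\theta A}=1/(2n^r)$. If all $r$-element subsets of $R$ were of this kind, the event above would have probability less than $1/2$. This proves the claim.

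Now remove random classes from $V'$ one at a time, applying the claim to the set of remaining vertices, until fewer than $2rK_1$ remain. Let $Z_g$ be the number of classes crossed by $g$. At each step, the conditional probability of a crossing is at most $A\sigma_g(s)$, where $s$ is the number of remaining vertices. Hence $\E\,2^{Z_g}\le e^{m_g}$, where
\[
m_g=A\sum_{s=1}^n\sigma_g(s)\le A\bigl(2n^{1-1/d}+|X_g|(1+\ln n)\bigr).
\]
By Markov's inequality and a union bound, with probability at least $3/4$ we have $Z_g\le(m_g+\Lambda)/\ln2$ for all $g\in\G$. The lemma follows, since $A=O(\ln n)$, $|X_g|\le w\nu(g)$ and $\Lambda=O(n^{1-1/d}\ln n)$.
\end{proof}

\section{The topological Tverberg theorem with tolerance}\label{sec:main}

A veto with many witnesses may cross many classes, and so its number of hits may fall well below the average. However, the witnesses themselves then force additional deletions. The loss is of order $\sqrt{\nu(g)}$, up to logarithms, and the gain is of order $\nu(g)$.

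We use the following bound. If $Z$ is a sum of independent indicator variables, then $\E\,e^{-Z}\le e^{-\E Z/2}$, and therefore
\begin{equation}\label{eq:tail}
\Pr\bigl[Z\le\tfrac12\E Z-\Lambda\bigr]\le e^{-\Lambda}=\frac1{4|\G|}.
\end{equation}

\medskip
\noindent\textbf{Theorem~\ref{thm:main} -- restatement} (Topological Tverberg theorem with tolerance).
Fix $d,r\ge2$ and put $\alpha=\frac12-\frac1{2d}$. Then $N^*(t,d,r)-rt$ is $\Omega(t^\alpha)$ and $O(t^\alpha\ln^{3/2}t)$.

\begin{proof}
The lower bound follows from Theorem~\ref{thm:LS}. For the upper bound, we construct a partition of $V$ such that every set $C$ that destroys it satisfies
\begin{equation}\label{eq:goal}
|C|\ge n/r-O(n^\alpha\ln^{3/2}n).
\end{equation}
This suffices: for a large constant $K$, large $t$ and $n=\lceil rt+Kt^\alpha\ln^{3/2}t\rceil$, the right side exceeds $t$. Below, $c_1$ and $c_2$ are positive constants depending only on $d$ and $r$.

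\emph{Choosing the color classes.} Assign the vertices independently and uniformly to $w$ layers. Call a witness \emph{spread} if its vertices lie in distinct layers. This has probability at least $w!/w^w$, independently for the members of $\mathcal M_g$. By~\eqref{eq:tail}, we can fix the layers so that, for every $g\in\G$, at least $c_1\nu(g)-\Lambda$ members of $\mathcal M_g$ are spread.

Apply Lemma~\ref{lem:classes} to each layer. We obtain $\ell=n/r-O(1)$ color classes and $O(1)$ leftover vertices, and each $g\in\G$ crosses
\[
z(g)=O\bigl(n^{2\alpha}\ln n+\nu(g)\ln^2n\bigr)
\]
of the classes. Choose a uniformly random rainbow partition of the classes, and put the leftover vertices in $P_1$.

\emph{Counting hits.} Fix $g\in\G$. A class that $g$ does not cross contains exactly one hit. In a class that it crosses, the number of hits lies in $[0,r]$ and has mean $1$. By Hoeffding's inequality, except with probability $e^{-2\Lambda}\le1/(4|\G|)$, the number of hits of $g$ is at least
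\begin{equation}\label{eq:count-hits}
\ell-r\sqrt{z(g)\Lambda}\;\ge\; n/r-O\bigl(n^\alpha\ln^{3/2}n+\sqrt{\nu(g)}\,\ln^2n\bigr).
\end{equation}

\emph{Counting witnesses.} Call a witness $(F_1,\ldots,F_r)$ \emph{present} if $F_i\subseteq P_i$ for all $i$. Among the spread members of $\mathcal M_g$, discard the $O(1)$ members that contain a leftover vertex. Each remaining witness has its vertices in distinct classes, so it is present with probability at least $r^{-w}$. A witness meets at most $w$ classes, and a class meets at most $r$ members of $\mathcal M_g$. Hence, before choosing the partition, we can greedily select at least a $1/(wr)$ fraction of the remaining witnesses so that no two meet the same class. The selected witnesses are present independently. By~\eqref{eq:tail}, except with probability $1/(4|\G|)$, the number of present members of $\mathcal M_g$ is at least
\begin{equation}\label{eq:count-witnesses}
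c_2\nu(g)-O(\ln^2n).
\end{equation}

\emph{Conclusion.} By a union bound, some partition satisfies~\eqref{eq:count-hits} and~\eqref{eq:count-witnesses} for all $g\in\G$. Let $C$ destroy this partition. By~\eqref{eq:hits}, $C$ contains all the hits of some $g\in\G$. It also contains a vertex of every present member of $\mathcal M_g$, since a witness is not separated. These witnesses are vertex-disjoint. None of their vertices is a hit of $g$, because a vertex of $F_i$ lies in $P_i$ and has $g(v)\ne i$. So the two counts add up:
\[
|C|\ge n/r-O(n^\alpha\ln^{3/2}n)+c_2\nu(g)-O\bigl(\sqrt{\nu(g)}\,\ln^2n\bigr).
\]
Whatever the value of $\nu(g)$, the last two terms sum to at least $-O(\ln^4n)$. Since $\alpha\ge1/4$, this proves~\eqref{eq:goal}.
\end{proof}

\section{A bound that is polynomial in all the parameters}\label{sec:explicit}

In this section we count non-Tverberg partitions directly, on a random subset of the vertices. Passing to a random subset in order to avoid a few deleted elements is the sampling idea of Clarkson and Shor~\cite{CS89}.

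A \emph{labeling} of $S\subseteq V$ is a function $S\to[r]$. Let $\mathcal B$ be a family of labelings of subsets of $V$ that is closed under restriction. We say that $\mathcal B$ \emph{shatters} $S$ if it contains all labelings of $S$. We use the following form of the Sauer--Shelah lemma, due to Karpovsky and Milman~\cite{KM78} and to Steele~\cite{Ste78}: if no projection of $Y\subseteq[r]^m$ to $T$ coordinates is onto, then
\begin{equation}\label{eq:KM}
|Y|\le\sum_{j<T}\binom mj(r-1)^{m-j}=r^m\Pr[\Bin(m,1/r)<T].
\end{equation}

\begin{lemma}\label{lem:sampling}
Suppose that $\mathcal B$ shatters no set of size $T$. Let $t,T\ge1$, $a=\max\{t,T\}$ and $b=\min\{t,T\}$, and suppose that $|V|=n\ge r\bigl(a+11\sqrt{ab\ln(ea/b)}\bigr)$. Then there is a labeling $\chi$ of $V$ such that $\chi|_{V\setminus C}\notin\mathcal B$ for all $C\subseteq V$ with $|C|\le t$.
\end{lemma}

\begin{proof}
Choose $\chi$ uniformly at random, and let $p$ be the probability that it fails. Independently, let $S$ contain each vertex with probability $\lambda\in(0,1)$. If $\chi$ fails because of a set $C$, then $\chi|_S\in\mathcal B$ whenever $S\cap C=\emptyset$. Hence $\Pr[\chi|_S\in\mathcal B]\ge p(1-\lambda)^t$.

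For a fixed $S$, the labelings of $S$ in $\mathcal B$ satisfy the hypothesis of~\eqref{eq:KM}. Averaging over $S$, and then applying Markov's inequality to $\lambda^{\Bin(n,\lambda/r)}$, we get
\[
\Pr[\chi|_S\in\mathcal B]\le\Pr[\Bin(n,\lambda/r)<T]\le\lambda^{-T}e^{-\lambda(1-\lambda)n/r}.
\]
Thus $p\le\lambda^{-T}(1-\lambda)^{-t}e^{-\lambda(1-\lambda)n/r}$.

Put $L=\ln(ea/b)$ and $x=\frac12\sqrt{bL/a}$. Since $1\le L\le a/b$, we have $x\le1/2$ and $\ln(1/x)\le L$. Take $\lambda=x$ if $b=T$, and $\lambda=1-x$ otherwise. In both cases $p\le\exp(-x(1-x)(n/r-M))$, where
\[
M=\frac{a\ln\frac1{1-x}+b\ln\frac1x}{x(1-x)}\le\frac a{(1-x)^2}+\frac{2bL}x\le a(1+6x)+\frac{2bL}{x}=a+7\sqrt{abL}.
\]
So $n/r>M$, and $p<1$.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:explicit} -- restatement} (An explicit bound).
With $q$, $T$, $a$ and $b$ as in the introduction, $N^*(t,d,r)\le\bigl\lceil r\bigl(a+11\sqrt{ab\ln(ea/b)}\bigr)\bigr\rceil$.

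\begin{proof}
Let $\mathcal B$ consist of the labelings $\chi$ for which $(\chi^{-1}(1),\ldots,\chi^{-1}(r))$ is separated. This family is closed under restriction. By the topological Tverberg theorem for prime powers~\cite{Oza87,Vol96}, any $T=(q-1)(d+1)+1$ vertices can be partitioned into $q$ faces whose images have a common point. Merging faces gives such a partition into $r$ parts. So $\mathcal B$ shatters no set of size $T$, and Lemma~\ref{lem:sampling} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
The function $11\sqrt{u\ln(eu)}-u/4$ is bounded above on $[1,\infty)$, and $T\le2r(d+1)$ because $q<2r$. Hence Theorem~\ref{thm:explicit} gives
\[
N^*(t,d,r)\le r\bigl(\tfrac54t+K_2\,r(d+1)\bigr)+1
\]
for an absolute constant $K_2$. If $d\ge2$ and $t\ge12K_2r$, then $\frac54t\le\frac5{12}t(d+1)$ and $K_2r(d+1)\le\frac1{12}t(d+1)$. The bound is then at most $\frac12rt(d+1)+1\le t(r-1)(d+1)+1$, which implies~\eqref{eq:SS}.

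For $r=2$ and $t=o(d)$ we have $a=d+2$ and $b=t$, so the upper bound is $(2+o(1))d$. The lower bound for $t\ge2$ is that of Garc\'ia-Col\'in.
\end{proof}

\section{A remark on convexity spaces without separation}\label{sec:remark}

Lemma~\ref{lem:sampling} applies to any notion of hull that is monotone under inclusion and has a finite Tverberg number. In particular, consider an abstract convexity space with finite Radon number. By a theorem of Jamison~\cite{Jam81}, its $r$-th Tverberg number $T$ is finite. The labelings whose $r$ convex hulls have no common point are closed under restriction, and they shatter no set of size $T$. Hence, for $t\ge T$, any
\[
rt+11r\sqrt{tT\ln(et/T)}
\]
or more points of the space have a Tverberg partition into $r$ parts with tolerance $t$. So the leading term $rt$ requires no separation axiom. The finer second term in Theorem~\ref{thm:main} comes from Lemma~\ref{lem:shatter}, whose proof uses the dimension of the target.

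\end{document}
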